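\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sas}{\mathrm{S}\alpha\mathrm{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[Small Deviations for Self-Similar Stable Processes]
{Quadratic Variation and Small Deviations for Self-Similar Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\cite{Sam98} showed that the small deviations of an $H$-self-similar symmetric
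$\alpha$-stable process with stationary increments are not determined by $H$ and
$\alpha$. We solve the problem of finding what does determine them. For every
such process with $1/\alpha<H<1$, we obtain the exact order of
$-\log\P(\sup_{[0,1]}|X|\le\eps)$ from the growth of the discrete quadratic
variation. For every bounded such process with $0<H<1$, the same quantity gives
the upper small deviation exponent, and gives the exact order under a regularity
condition. This yields the optimal universal bounds on the exponent. Finally, for
all $H>0$, we prove that $\eps^{1/H}\log\P(\sup_{[0,1]}|X|\le\eps)$ has a finite
limit, which vanishes if and only if the increments are generated by a
conservative flow.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\alpha<2$. We say that a real process $X=\{X(t)\}_{t\in\bbR}$ is
\emph{symmetric $\alpha$-stable} ($\sas$) when all the variables
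$\sum_{j\le k}c_jX(t_j)$ have $\sas$ laws. It is \emph{$H$-self-similar with
stationary increments} ($H$-sssi) when
$\{X(z+\lambda t)-X(z)\}_{t}\eqd\{\lambda^HX(t)\}_{t}$ for all $z\in\bbR$ and
$\lambda>0$. In the Gaussian case these requirements single out fractional
Brownian motion. For $\alpha<2$ they are met by a very large family of processes;
\cite{ST94} is the standard reference.

The small deviation problem asks for the behavior, as $\eps\to0$, of
\[
\varphi(\eps)=-\log\P\Big(\sup_{0\le t\le1}|X(t)|\le\eps\Big).
\]
For Gaussian processes there is a well developed theory, surveyed by \cite{LS01}.
In particular, $\eps^{1/H}\varphi(\eps)$ has a positive finite limit for fractional
Brownian motion (\cite{LL98}). The same holds for stable L\'evy motion
(\cite{Tay67}, \cite{Mog74}) and for the one-sided linear fractional stable motion
with $H>1/\alpha$ (\cite{LS05}).

The problem for a general $H$-sssi $\sas$ process was taken up by \cite{Sam98}.
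He found that $H$ and $\alpha$ determine the answer only in part: for the
sub-Gaussian fractional motion the exponent is $(H+1/\alpha-1/2)^{-1}$ rather than
$1/H$. This raises the question of which feature of the process governs $\varphi$,
and of which rates can occur. Later work has produced one-sided general estimates
and sharp results for particular processes (see Subsection~\ref{sec:related}), but
to our knowledge the question has remained open.

We show that the missing feature is the quadratic variation. Let $V_n$ be the
typical size of
\[
\Big(\sum_{k=0}^{n-1}\big|X((k+1)/n)-X(k/n)\big|^2\Big)^{1/2};
\]
see \eqref{eq:eps} and Remark~\ref{rem:qv} for the precise meaning. Our answer is
that
\begin{equation}\label{eq:answer}
\varphi\big(n^{-1/\alpha}V_n\big)\asymp n .
\end{equation}
For $1/\alpha<H<1$, which is the range where Kolmogorov's criterion guarantees
continuous paths, \eqref{eq:answer} holds with no assumption on the process. For
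$H\le1/\alpha$ and $H<1$, we prove it for bounded processes under a regularity
condition on $V_n$, and we show that it always gives the correct upper exponent
(Theorems~\ref{thm:order} and~\ref{thm:exponent}). We also prove that
$\eps^{1/H}\varphi(\eps)$ converges for every bounded $H$-sssi $\sas$ process. The
limit changes from positive to zero at the ergodic theoretic boundary that
\cite{Sam04} found for partial maxima (Theorem~\ref{thm:constant}).

Section~\ref{sec:prelim} collects the tools, reviews earlier results and compares
them with ours. The estimates for $\varphi$ are stated in Section~\ref{sec:main}
and proved in Section~\ref{sec:proofs}. Section~\ref{sec:constant} treats the small
deviation constant and the range of exponents, and Section~\ref{sec:examples} is
devoted to examples. Appendix~\ref{app} completes one argument in the case $H\ge1$.

The letters $c$ and $C$ stand for positive finite constants whose values can change
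from line to line. They may depend on the law of $X$ and on fixed auxiliary
exponents, but not on scale parameters such as $n$, $m$ or $\eps$. We write
$A\asymp B$ if $cB\le A\le CB$ in the limiting regime under discussion. The set of
dyadic rationals is $\bbD$, and $\|\cdot\|_\alpha$ is the (quasi-)norm of
$L^\alpha(S,\mu)$. With $q=\alpha\wedge1$, the functional $\|\cdot\|_\alpha^q$ is
subadditive. The letter $\xi$ denotes a standard normal variable.

\section{Preliminaries}\label{sec:prelim}

\subsection{A conditionally Gaussian representation}
From now on, $X$ is a separable and measurable version of a nonzero $H$-sssi $\sas$
process, and \emph{we assume that $X$ is almost surely bounded on $[0,1]$}. If it
is not, then $\varphi\equiv\infty$ by the zero-one law for stable processes. We
write
\[
X(t)=\int_Sf_t(s)\,M(ds),\qquad
\E e^{i\sum_jc_jX(t_j)}=\exp\Big(-\Big\|\sum_jc_jf_{t_j}\Big\|_\alpha^\alpha\Big),
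\]
where the $\sas$ random measure $M$ has a $\sigma$-finite control measure $\mu$, the
kernel is jointly measurable, $f_0=0$ and $\|f_1\|_\alpha=1$. By Theorems~10.2.3
and~10.5.1 of \cite{ST94}, boundedness implies
\begin{equation}\label{eq:envelope}
F:=\sup_{t\in\bbD\cap[0,1]}|f_t|\in L^\alpha(S,\mu),\qquad
\P\Big(\sup_{[0,1]}|X|\ge u\Big)\le Cu^{-\alpha}.
\end{equation}
Since $t\mapsto f_t$ is continuous in $L^\alpha$, we have $|f_t|\le F$ a.e.\ for each
$t\in[0,1]$. Analogous statements hold on every compact interval.

Let $\Pi$ be a Poisson process on $(0,\infty)\times S$ with intensity
$\nu(dr,ds)=\kappa r^{-1-\alpha}dr\,\mu(ds)$. We identify the point $(r,s)$ with the
function $x(t)=rf_t(s)$ and give the points independent standard normal marks
$\xi_x$. For a measurable set $A$ of points, put
\[
X^A(t)=\sum_{x\in\Pi\cap A}\xi_x\,x(t).
\]
Given $\Pi$, this is a centered Gaussian process. The Laplace functional of $\Pi$
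shows that, for a suitable $\kappa=\kappa(\alpha)$, the sum over all points has the
law of $X$. This is the LePage representation, and we identify the full sum with
$X$. Suprema over intervals may be taken over countable dense subsets.

If $\Phi\ge0$ is a measurable functional with $\Phi(cx)=|c|\Phi(x)$, then
integration in $r$ gives constants $c_1,c_2$, depending only on $\alpha$, with
\begin{equation}\label{eq:homog}
\nu(\Phi>u)=c_1u^{-\alpha}\|\Phi(f)\|_\alpha^\alpha,\qquad
\int\Phi^2\one_{\{\Phi\le u\}}\,d\nu=c_2u^{2-\alpha}\|\Phi(f)\|_\alpha^\alpha
\end{equation}
whenever $\Phi(f)\in L^\alpha$. The symmetrized image of $\nu$ is a constant multiple
of the L\'evy measure of $X$, which is determined by the law of $X$. Hence the
$\nu$-integral of a nonnegative even function of countably many increments,
vanishing at the origin, is invariant under time shifts. Likewise, if $\Phi$
depends on countably many increments, then $\|\Phi(f)\|_\alpha$ is invariant under
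time shifts and is multiplied by $\lambda^H$ when time is dilated by $\lambda$.

By a \emph{symmetric slab set} we mean a set of paths of the form
$\{x:|\ell_j(x)|\le u_j\text{ for all }j\ge1\}$, where each $\ell_j$ is a finite
linear combination of values of $x$.

\begin{lemma}\label{lem:corr}
Let $K_1,K_2,\dots$ be symmetric slab sets, and let $A\subset A'$.
\begin{enumerate}
\item $\P(X^{A'}\in K_1)\le\P(X^A\in K_1)$ and
$\P(X\in K_1)\ge e^{-\nu(A^c)}\,\P(X^A\in K_1)$.
\item $\P(X^A\in\bigcap_iK_i)\ge\prod_i\P(X^A\in K_i)$.
\item If $K_1$ is defined by $m$ functionals, then
$\P(X\in\theta K_1)\ge\theta^m\,\P(X\in K_1)$ for $0<\theta\le1$.
\end{enumerate}
\end{lemma}

For stable vectors, part (2) is a known consequence of the Gaussian correlation
inequality; see \cite{LP03} and \cite{ENT18}. We need it for $X^A$ as well, so we
recall the argument.

\begin{proof}
By monotone convergence, we may assume that only finitely many functionals occur.
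Anderson's inequality shows that $\P(X^A\in K_i\mid\Pi)$ decreases when points are
added to $\Pi\cap A$. This gives the first claim in (1). The second holds because
$X=X^A$ on the event $\{\Pi\cap A^c=\emptyset\}$, which is independent of $X^A$.

By the theorem of \cite{Roy14}, symmetric convex sets are positively correlated
under a centered Gaussian law. We apply it given $\Pi$. Then (2) follows because
bounded decreasing functions of a Poisson process are positively correlated
\citep[Theorem~20.4]{LP18}.

For (3), condition on $\Pi$ and write the $m$ functionals as a linear image of a
standard Gaussian vector $W$ in $\bbR^m$. Its density is radially decreasing, so
$\P(W\in\theta K)\ge\theta^m\P(W\in K)$ for every Borel set $K$.
\end{proof}

\subsection{Related works on maxima and small deviations}\label{sec:related}
The increments $Y_k=X(k+1)-X(k)$, $k\in\bbZ$, form a stationary $\sas$ sequence with
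kernels $g_k=f_{k+1}-f_k$. \cite{Ros95} showed that such a sequence is generated by
a nonsingular flow, and that the Hopf decomposition splits it into two independent
parts. The dissipative part is a mixed moving average. The other part is generated
by a conservative flow. \cite{Sam04} studied the partial maxima through the first of
the two sequences
\begin{equation}\label{eq:ab}
b_n=\Big\|\max_{0\le k<n}|g_k|\Big\|_\alpha,\qquad
a_n=\Big\|\Big(\sum_{k=0}^{n-1}g_k^2\Big)^{1/2}\Big\|_\alpha .
\end{equation}
By his Theorem~3.1, $n^{-1/\alpha}b_n$ converges, and
\begin{equation}\label{eq:hopf}
\lim_{n\to\infty}n^{-1/\alpha}b_n=0\iff
\{Y_k\}\text{ is generated by a conservative flow.}
\end{equation}
\cite{PRX21} connected $b_n$ with path regularity. In particular, by their
Theorem~4.1, an $H$-sssi $\sas$ process with $b_n^\alpha\asymp n^\theta$ for some
$0<\theta<\alpha H$ has a continuous version.

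Small deviations turn out to depend on the second sequence in \eqref{eq:ab}. Its
basic properties are as follows.

\begin{lemma}\label{lem:ab}
The sequence $a_n$ is nondecreasing, $a_1=1$, and for all $k,n\ge1$,
\begin{equation}\label{eq:abineq}
k^{1/2}a_n\le a_{kn}\le k^{1/\alpha}a_n,\qquad
b_n\le a_n\le n^{1/2}b_n^{1-\alpha/2}.
\end{equation}
Moreover, $n^{1/2}\le a_n\le Cn^{\sigma_*}$, where
\[
\sigma_*=\tfrac12+\big(H\wedge\tfrac1\alpha\big)\big(1-\tfrac\alpha2\big)<H+\tfrac12 .
\]
\end{lemma}

\begin{proof}
Split the sum defining $a_{kn}$ into $k$ blocks of length $n$. The reverse Minkowski
inequality in $L^{\alpha/2}$ and the subadditivity of $u\mapsto u^{\alpha/2}$ give the
first pair of bounds. Next,
$\sum g_k^2\le(\max|g_k|)^{2-\alpha}\sum|g_k|^\alpha$, so H\"older's inequality gives
$a_n^\alpha\le b_n^{\alpha(1-\alpha/2)}n^{\alpha/2}$. Finally, $b_n\le n^{1/\alpha}$, and
$n^{-H}b_n\le2\|F\|_\alpha$ by self-similarity.
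\end{proof}

We turn to the general bounds on $\varphi$ that are known. For $\alpha<1$,
\cite{Ryz86} proved that $\varphi(\eps)=O(\eps^{-\alpha/(1-\alpha)})$ for any bounded
$\sas$ process. \cite{Sam98} obtained bounds for the $H$-sssi class, together with a
stable version of \v Sid\'ak's inequality. \cite{Aur08} extended Talagrand's entropy
bound to stable processes, which gives $\varphi(\eps)=O(\eps^{-1/H})$ when
$H>1/\alpha$. The limits of that method are examined by \cite{AL08}; it does not
apply when $H\le1/\alpha$. In another direction, \cite{LL04} and \cite{ALL09} bound
$\varphi$ from below and from above by the entropy numbers of two different
operators. These two bounds need not match.

\subsection{Our contributions}
Theorem~\ref{thm:upper} bounds the small ball probability from above in terms of
$a_n$. Concentration of discrete variations has been used for this purpose before,
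notably for Gaussian processes by \cite{AV14}. Here there is no mixing, independence
or spectral information to rely on. We use instead the invariance of the law under
shifts and dilations of time. Averaging over these transformations shows that the
second differences of $X$ at scale $1/n$ are spread over at least $cn$ directions in
$L^2$. This is the main new step.

Proposition~\ref{prop:chain} is the matching bound from below. On each dyadic level
we exclude the Poisson points that have a large maximal increment or a large
quadratic variation, and we treat the rest as Gaussian. The two bounds combine into
Theorems~\ref{thm:order} and~\ref{thm:exponent}.

Theorem~\ref{thm:constant} extends the existence of the small deviation constant from
the one-sided motion of \cite{LS05} to all bounded $H$-sssi $\sas$ processes,
continuous or not. It also shows exactly when the bound of \cite{Aur08} is sharp.
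Corollary~\ref{cor:range} gives the best possible exponents in terms of $H$ and
$\alpha$ alone. When $H<1\wedge(1/\alpha)$, the upper one is strictly smaller than
$1/H$, and for $\alpha<1$ it is strictly smaller than Ryznar's exponent.

\section{Small Deviations of Self-Similar $\sas$ Processes}\label{sec:main}

The results of this section are proved in Section~\ref{sec:proofs}. Put
\begin{equation}\label{eq:eps}
V_n=n^{-H}a_n,\quad B_n=n^{-H}b_n,\quad \eps_n=n^{-1/\alpha}V_n,\quad
N(\eps)=\min\{n\ge1:\eps_n\le\eps\}.
\end{equation}
By Lemma~\ref{lem:ab},
\begin{equation}\label{eq:epsreg}
k^{-(H+1/\alpha-1/2)}\eps_n\le\eps_{kn}\le k^{-H}\eps_n .
\end{equation}
Hence $N(\eps)$ is finite, tends to infinity as $\eps\to0$, and satisfies
$N(\eps/\lambda)\le\lceil\lambda^{1/H}\rceil N(\eps)$ for $\lambda\ge1$.

\begin{thm}\label{thm:upper}
Let $0<H<1$. There is $c>0$ such that, for all large $n$,
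\[
\P\big(\|X\|_{L^2[0,1]}\le c\,\eps_n\big)\le e^{-cn}.
\]
Consequently, $\varphi(\eps)\ge-\log\P(\|X\|_{L^2[0,1]}\le\eps)\ge cN(\eps)$ for all
small $\eps$.
\end{thm}

The next theorem, our main result, says that this bound has the right order.

\begin{thm}\label{thm:order}
Let $0<H<1$. Then
\[
\varphi(\eps)\asymp N(\eps)\qquad\text{as }\eps\to0
\]
in each of the following cases:
\begin{enumerate}
\item $H>1/\alpha$;
\item $a_n$ is comparable to a regularly varying sequence of index $\sigma$, and
either $\sigma\ne H$, or $b_n=O(n^{H-\eta})$ for some $\eta>0$.
\end{enumerate}
In both cases, the same order holds when the supremum is replaced by the norm of
$L^p[0,1]$, $2\le p<\infty$.
\end{thm}

The exponent can be computed with no regularity assumption.

\begin{thm}\label{thm:exponent}
Let $0<H<1$ and $\sigma=\limsup_{n\to\infty}\log a_n/\log n$. Then
\begin{equation}\label{eq:exponent}
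\limsup_{\eps\to0}\frac{\log\varphi(\eps)}{\log(1/\eps)}=\frac1{H+1/\alpha-\sigma}.
\end{equation}
If $\log a_n/\log n$ converges, then the left side is a limit. Furthermore, for
$s<H+1/2$ with $s\ne H$,
\begin{equation}\label{eq:power}
a_n=O(n^s)\quad\Longrightarrow\quad\varphi(\eps)=O\big(\eps^{-1/(H+1/\alpha-s)}\big).
\end{equation}
\end{thm}

The upper bounds on $\varphi$ rest on a chaining estimate, which is used again in
Section~\ref{sec:constant}. In it, $n$, $m$ and $J$ are powers of two. We allow
$J=\infty$, in which case the maximum means $\sup_{[0,1]}|X|$.

\begin{propn}\label{prop:chain}
Let $H>0$ and $\gamma>0$. For $n\le J$, put
\[
\rho_\gamma(n,J)=n^{-1/\alpha}\sum_{n\le m\le J}\Big(\frac mn\Big)^\gamma
\Big(B_m+\Big(\frac nm\Big)^{1/2}V_m\Big).
\]
There is a constant $C$, independent of $n$ and $J$, such that
\[
\P\Big(\max_{0\le k\le J}|X(k/J)|\le C\rho_\gamma(n,J)\Big)\ge e^{-Cn}.
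\]
\end{propn}

\begin{remark}\label{rem:qv}
The sequence $a_n$ can be read off from the process itself. For $0<\beta<\alpha$,
\[
\E\Big(\sum_{k=0}^{n-1}Y_k^2\Big)^{\beta/2}\asymp a_n^\beta .
\]
Indeed, the left side is a constant multiple of $\E\|\sum_k\xi_kg_k\|_\alpha^\beta$,
where the $\xi_k$ are independent standard normal variables, and one applies Jensen's
inequality and \eqref{eq:PZ} below.
\end{remark}

\begin{remark}
If $H\le1/\alpha$ and condition (2) of Theorem~\ref{thm:order} fails, we obtain
\eqref{eq:exponent} but do not claim the order up to constants. For $\alpha>1$, the
assumption $H<1$ excludes only the process $X(t)=tX(1)$. For $\alpha\le1$ there are
nontrivial processes with $H\ge1$. These are covered by
Proposition~\ref{prop:chain} and Theorem~\ref{thm:constant}, but not by the three
theorems above.
\end{remark}

\section{The Small Deviation Constant}\label{sec:constant}

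We now examine the rate $\eps^{-1/H}$, which is the rate of fractional Brownian
motion. It occurs precisely when the increments have a mixed moving average
component.

\begin{thm}\label{thm:constant}
For every $H>0$, the limit
\[
\mathcal K=\lim_{\eps\to0}\eps^{1/H}\varphi(\eps)
\]
exists and is finite. Moreover, $\mathcal K=0$ if and only if $\{Y_k\}$ is generated
by a conservative flow.
\end{thm}

\begin{proof}
\emph{Existence.} We have $\rho_\gamma(n,n)\le2\eps_n\le2n^{-H}$. By
Proposition~\ref{prop:chain} and self-similarity,
$\P(\max_{j\le k}|X(j)|\le C)\ge e^{-Ck}$ when $k$ is a power of two, and hence for all
$k\ge1$. By Lemma~\ref{lem:corr}(3),
\begin{equation}\label{eq:grid}
-\log\P\Big(\max_{1\le j\le k}|X(j)|\le\theta\Big)\le Ck+k\log^+(1/\theta),
\qquad\theta>0 .
\end{equation}
Fix $T,\eta>0$. We have
\[
\sup_{[0,kT]}|X|\le\max_{0\le j<k}|X(jT)|
+\max_{0\le j<k}\sup_{0\le t\le T}|X(jT+t)-X(jT)| .
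\]
Require the first term to be at most $\eta$ and the second to be at most $1$. By
Lemma~\ref{lem:corr}(2), \eqref{eq:grid} and self-similarity,
\[
\varphi\big((1+\eta)(kT)^{-H}\big)\le k\big[\varphi(T^{-H})+C+\log^+(T^H/\eta)\big].
\]
Since $\varphi$ is monotone, letting $k\to\infty$ gives
\[
\limsup_{\eps\to0}\eps^{1/H}\varphi(\eps)\le
(1+\eta)^{1/H}\,\frac{\varphi(T^{-H})+C+\log^+(T^H/\eta)}{T}.
\]
The right side is finite for small $T$, because $X$ is bounded. Now let $T\to\infty$
along a sequence realizing the lower limit of $\varphi(T^{-H})/T$, and then let
$\eta\to0$. This shows that $\mathcal K$ exists and is finite.

\emph{The flow is not conservative.} By \eqref{eq:hopf},
$a_n\ge b_n\ge cn^{1/\alpha}$, so $\eps_n\ge cn^{-H}$. If $H<1$, then $\mathcal K>0$ by
Theorem~\ref{thm:upper}. The case $H\ge1$ is treated in Appendix~\ref{app}.

\emph{The flow is conservative.} By \eqref{eq:hopf} and \eqref{eq:abineq}, both $b_n$
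and $a_n$ are $o(n^{1/\alpha})$. Thus $\rho_\gamma(n,Ln)=o(n^{-H})$ for each fixed
power of two $L$. Proposition~\ref{prop:chain} then gives
$\P(\max_{k\le Ln}|X(k)|\le1)\ge e^{-Cn}$ for all large powers of two $n$, with $C$
independent of $L$. As $L$ is arbitrary,
\begin{equation}\label{eq:gridsmall}
-\log\P\Big(\max_{0\le k\le n}|X(k)|\le1\Big)=o(n).
\end{equation}

It remains to control the oscillations
$G_k(x)=\sup_{t\in\bbD\cap[0,1]}|x(k+t)-x(k)|$. For a power of two $m$, define
$G_{k,m}$ by restricting $t$ to multiples of $1/m$. Then
\[
\Big\|\max_{0\le k<n}G_{k,m}(f)\Big\|_\alpha\le m^{1-H}b_{mn}=o(n^{1/\alpha})
\]
for fixed $m$, while
\[
\Big\|\max_{0\le k<n}(G_k-G_{k,m})(f)\Big\|_\alpha^\alpha
\le n\,\|F-G_{0,m}(f)\|_\alpha^\alpha .
\]
The last norm tends to zero as $m\to\infty$, by \eqref{eq:envelope}. Therefore
\begin{equation}\label{eq:oscsmall}
\Big\|\max_{0\le k<n}G_k(f)\Big\|_\alpha^\alpha=o(n).
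\end{equation}

Write $X^\delta=X^{\{G_0\le\delta\}}$ and $e_\delta=\E[G_0(X^\delta)\mid\Pi]$. By Jensen's
inequality, $e_\delta$ is nondecreasing in $\delta$ and is at most
$\E[G_0(X)\mid\Pi]$. The latter is a.s.\ finite, since the supremum of a bounded
Gaussian process is integrable. The variable $e_\delta$ depends only on the points
with $0<G_0\le\delta$. By Kolmogorov's zero-one law, $e_0=\lim_{\delta\to0}e_\delta$ is
a finite constant. The Gaussian Poincar\'e inequality and \eqref{eq:homog} give
\[
\E\big(G_0(X^\delta)-e_\delta\big)^2
\le\E\sum_{x\in\Pi}G_0(x)^2\one_{\{G_0(x)\le\delta\}}
=c_2\delta^{2-\alpha}\|F\|_\alpha^\alpha .
\]
Hence, with $u=e_0+1$, we have $p_\delta:=\P(G_0(X^\delta)\le u)\to1$ as $\delta\to0$.

Let $A=\{\max_{0\le k<n}G_k\le\delta\}$. For fixed $\delta$, \eqref{eq:homog} and
\eqref{eq:oscsmall} give $\nu(A^c)=o(n)$. Since $A\subset\{G_k\le\delta\}$ for
$0\le k<n$, Lemma~\ref{lem:corr} and stationarity yield
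\[
\P\Big(\max_{0\le k<n}G_k(X)\le u\Big)
\ge e^{-\nu(A^c)}\prod_{k=0}^{n-1}\P\big(G_k(X^A)\le u\big)\ge e^{-o(n)}p_\delta^{\,n}.
\]
As $\delta$ is arbitrary, the left side is $e^{-o(n)}$. We combine this with
\eqref{eq:gridsmall} by Lemma~\ref{lem:corr}(2) and obtain
$\varphi((u+1)n^{-H})=o(n)$. Thus $\mathcal K=0$.
\end{proof}

We can now say exactly how much $H$ and $\alpha$ reveal about the exponent.

\begin{cor}\label{cor:range}
Let $0<H<1$, and put
\[
\tau_-=\Big(H+\frac1\alpha-\frac12\Big)^{-1},\qquad
\tau_+=\begin{cases}1/H&\text{if }H\ge1/\alpha,\\[2pt]
\big(\frac1\alpha-\frac{1-\alpha H}2\big)^{-1}&\text{if }H<1/\alpha.\end{cases}
\]
Then $c\,\eps^{-\tau_-}\le\varphi(\eps)\le C\eps^{-\tau_+}$ for all small $\eps$.
Conversely, for each $\tau\in[\tau_-,\tau_+)$ there is a continuous $H$-sssi $\sas$
process with $\varphi(\eps)\asymp\eps^{-\tau}$. In particular, neither exponent can be
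improved.
\end{cor}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:upper} and $a_n\ge n^{1/2}$. Since
$\tau_+=(H+1/\alpha-\sigma_*)^{-1}$, the upper bound follows from \eqref{eq:power} with
$s=\sigma_*$, unless $\sigma_*=H$. This happens only for $H=1/\alpha$, and then we use
Theorem~\ref{thm:constant}. The processes in the converse are given in
Subsections~\ref{sec:harm} and~\ref{sec:all}.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we ignore the normalization $\|f_1\|_\alpha=1$, which does not affect
the orders of magnitude.

\subsection{Linear fractional stable motions}
Let $1/\alpha<H<1$, $d=H-1/\alpha$ and $(c_+,c_-)\ne(0,0)$. On $\bbR$ with Lebesgue
measure, take
\[
f_t(s)=c_+\big((t-s)_+^d-(-s)_+^d\big)+c_-\big((t-s)_-^d-(-s)_-^d\big).
\]
The increments form a moving average, so Theorem~\ref{thm:constant} gives
$\varphi(\eps)\sim\mathcal K\eps^{-1/H}$ with $0<\mathcal K<\infty$. For $c_-=0$ this is
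due to \cite{LS05}. They point out in their Section~7 that their proof fails for the
well-balanced motion $c_+=c_-$. Our conclusion holds for all $(c_+,c_-)$, and indeed
for all bounded self-similar mixed moving averages.

\subsection{Harmonizable and sub-Gaussian motions}\label{sec:harm}
Let $0<H<1$. The harmonizable fractional stable motion has the kernel
\[
f_t(\lambda,\vartheta)=\operatorname{Re}\big(e^{i\vartheta}(e^{i\lambda t}-1)\big)
|\lambda|^{-H-1/\alpha}
\]
on $\bbR\times[0,2\pi]$ with Lebesgue measure, and it has continuous paths
(\cite{KM91}). All the $|g_k|$ are bounded by
$|e^{i\lambda}-1||\lambda|^{-H-1/\alpha}\in L^\alpha$. Thus $b_n=O(1)$ and
$a_n\asymp n^{1/2}$, and Theorem~\ref{thm:order}(2) gives
\[
\varphi(\eps)\asymp\eps^{-\tau_-}\qquad\text{for all }0<H<1,\ 0<\alpha<2 .
\]
For the sub-Gaussian fractional motion, $\mu$ is a probability measure under which
$\{f_t\}$ is a fractional Brownian motion. Here $b_n=O(\sqrt{\log n})$ and
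$a_n\asymp n^{1/2}$, so we recover the exponent $\tau_-$ found by \cite{Sam98}.

\subsection{Local time fractional stable motion}
Let $1<\alpha<2$, and let $Z$ be a fractional Brownian motion of index
$\theta\in(0,1)$ on $(\Omega',\P')$. Let $f_t(\omega',z)$ be its local time at level $z$
up to time $t$, and let $\mu=\P'\times\mathrm{Leb}$. This defines the process of
\cite{CS06}, with $H=1-\theta+\theta/\alpha\in(1/\alpha,1)$. We claim that
\begin{equation}\label{eq:sigmatheta}
a_n\asymp n^{\sigma(\theta)},\qquad
\sigma(\theta):=\frac12+\theta\Big(\frac1\alpha-\frac12\Big).
\end{equation}
We have $\mu(f_n>0)\le Cn^\theta$ and $\int g_0^2\,d\mu<\infty$. The sum
$\sum_{k<n}g_k^2$ vanishes where $f_n$ does, so H\"older's inequality gives
$a_n^\alpha\le Cn^{\theta(1-\alpha/2)}n^{\alpha/2}$.

For the converse, let $R_n$ be the number of $k\in[0,n)$ with $g_k>0$. Then
$\int R_n\,d\mu\le Cn$ and $f_n^2\le R_n\sum_{k<n}g_k^2$. With $1/p=1/2+1/\alpha$,
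H\"older's inequality gives $\|f_n\|_p\le Cn^{1/2}a_n$. By scaling,
$\|f_n\|_p=n^{1-\theta+\theta/p}\|f_1\|_p$, and \eqref{eq:sigmatheta} follows.
Theorem~\ref{thm:order}(1) now yields
\[
\varphi(\eps)\asymp\eps^{-2\alpha/(2+\alpha(1-\theta))}.
\]

\subsection{A process with a prescribed exponent}\label{sec:all}
Let $0<H<1$ and $0<\theta<1\wedge\alpha H$. With $Z$ as above, put
$I_j(\omega',z)=\one\{|Z(j)-z|\le1/2\}$ for $j\in\bbZ$. This sequence is stationary
under $\mu'=\P'\times\mathrm{Leb}$. The sums $R_n=\sum_{0\le j<n}I_j$ satisfy
$\int R_n\,d\mu'=n$, $\mu'(R_n>0)\le Cn^\theta$ and
\[
\int R_n^2\,d\mu'\le\sum_{0\le i,j<n}\P'\big(|Z(i)-Z(j)|\le1\big)\le Cn^{2-\theta}.
\]
By H\"older's inequality,
$(\int R_n)^{2-\alpha/2}\le(\int R_n^{\alpha/2})(\int R_n^2)^{1-\alpha/2}$. Hence
\begin{equation}\label{eq:Rn}
\int R_n^{\alpha/2}\,d\mu'\ge c\,n^{\alpha\sigma(\theta)}.
\end{equation}
Let $\Lambda(t)=(1/2-|t-1/2|)_+$. For $u\in[0,1)$ and $v>0$, define
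\[
h_t=\sum_{j\in\bbZ}I_j\,\Lambda(t+u-j),\qquad f_t=v^{-H}(h_{vt}-h_0),\qquad
d\mu=d\mu'\,du\,\frac{dv}v .
\]
The family $\{h_t\}_{t\in\bbR}$ is stationary under $d\mu'\,du$. The quantity
$\max_{0\le k<n}|h_{v(k+1)}-h_{vk}|$ is at most $v\wedge1$, and it vanishes unless
$R_{\lceil vn\rceil+1}>0$. Since $\theta<\alpha H<\alpha$,
\[
b_n^\alpha\le C\int_0^\infty v^{-\alpha H}(v\wedge1)^\alpha\big(1+(vn)^\theta\big)
\frac{dv}v\le Cn^\theta .
\]
In particular $f_1\in L^\alpha$. As $dv/v$ is dilation invariant, $f$ is the kernel of
an $H$-sssi $\sas$ process. The inequalities \eqref{eq:abineq} do not use
boundedness, and they give $a_n\le Cn^{\sigma(\theta)}$.

Now let $v\in[1/8,1/4]$ and $1\le j\le n/8-1$. The interval $[j,j+1/2]$ contains two
consecutive points of $\{u+vk:0\le k\le n\}$. If $I_j=1$, the corresponding increment
of $h$ equals $v$. Thus $\sum_{k<n}g_k^2\ge c\sum_{1\le j\le n/8-1}I_j$, and
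\eqref{eq:Rn} gives $a_n\asymp n^{\sigma(\theta)}$. Using \eqref{eq:abineq} again, we get
$b_n^\alpha\asymp n^\theta$.

The process therefore has a continuous version, by the result of \cite{PRX21} quoted
in Subsection~\ref{sec:related}. Theorem~\ref{thm:order}(2) gives
\[
\varphi(\eps)\asymp\eps^{-1/(H+1/\alpha-\sigma(\theta))}.
\]
As $\theta$ varies, $\sigma(\theta)$ fills $(1/2,\sigma_*)$, so the exponent fills
$(\tau_-,\tau_+)$.

\section{Proofs from Section~\ref{sec:main}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}
We begin with an estimate for stable vectors in a Hilbert space. The parameter $r$
plays the part of the critical dimension in Milman's proof of Dvoretzky's theorem,
and Gaussian concentration is used in the same way as there.

\begin{lemma}\label{lem:hilbert}
Let $Y$ be a random vector in a separable Hilbert space with norm $|\cdot|$, such that
$\E e^{i\langle h,Y\rangle}=\exp(-\|\langle h,y\rangle\|_\alpha^\alpha)$ for a measurable
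map $y$ from $S$ to that space. Suppose that
$w:=\big\||y|\big\|_\alpha\in(0,\infty)$ and that, for some $r>0$,
\begin{equation}\label{eq:weak}
\|\langle h,y\rangle\|_\alpha\le r^{-1/2}w\,|h|\qquad\text{for all }h .
\end{equation}
Then $\P(|Y|\le c\,r^{1/2-1/\alpha}w)\le Ce^{-cr}$, where $c$ and $C$ depend only on
$\alpha$.
\end{lemma}

\begin{proof}
Projecting on a large finite-dimensional subspace decreases $|Y|$, replaces $w$ by a
number in $[w/2,w]$, and preserves \eqref{eq:weak} with $r/4$ in place of $r$. So we
may assume that the dimension is finite, and also that $w=1$.

Let $W$ be a standard Gaussian vector independent of $Y$, and put
$Q(h)=\|\langle h,y\rangle\|_\alpha$. Fubini's theorem gives
$\E Q(W)^\alpha=\E|\xi|^\alpha$, and Minkowski's integral inequality gives
$\E Q(W)^{2\alpha}\le\E|\xi|^{2\alpha}$. By the Paley--Zygmund inequality, there is
$\kappa_0=\kappa_0(\alpha)>0$ with
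\begin{equation}\label{eq:PZ}
\P\big(Q(W)\ge2\kappa_0\big)\ge\kappa_0 .
\end{equation}
Since $Q^q$ is subadditive, \eqref{eq:weak} shows that the sets $\{Q\le\kappa_0\}$ and
$\{Q\ge2\kappa_0\}$ are at distance at least $c\sqrt r$. The standard Gaussian measures
of two sets at distance $d$ have product at most $e^{-d^2/4}$ (see \cite{Led01}).
Hence $\P(Q(W)\le\kappa_0)\le Ce^{-cr}$, and
\[
\E\exp\big(-\tfrac12r^{2/\alpha}|Y|^2\big)
=\E e^{ir^{1/\alpha}\langle W,Y\rangle}=\E e^{-rQ(W)^\alpha}\le Ce^{-2c'r}
\]
for some $c'=c'(\alpha)>0$. By Markov's inequality,
$\P(|Y|^2\le2c'r^{1-2/\alpha})\le Ce^{-c'r}$.
\end{proof}

Write $\Delta_\delta x(t)=x(t+\delta)-x(t)$, and let $\delta=1/n$ with $n\ge4$. We shall
apply the lemma in $L^2[0,1/2]$ to the second differences
\[
Y=\Delta_\delta^2X,\qquad y=\Delta_\delta^2f .
\]
Integration in $t$ may be interchanged with the stable integral
\citep[Theorem~11.4.1]{ST94}, so $Y$ has the required characteristic functional. By
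\eqref{eq:envelope}, $w=\big\||y|\big\|_\alpha$ is finite.

\smallskip\noindent\emph{Step 1: a lower bound for $w$.}
For $u>0$ and a compact interval $I$, consider
$\big\|\|\Delta_uf\|_{L^2(I)}\big\|_\alpha$. If $U_1,U_2,\dots$ are independent and
uniform on $I$, then Jensen's inequality, the law of large numbers and Fatou's lemma
show that its $\alpha$-th power equals
\[
\lim_{k\to\infty}\E\Big\|\Big(\frac{|I|}k\sum_{i\le k}|\Delta_uf(U_i)|^2\Big)^{1/2}
\Big\|_\alpha^\alpha .
\]
It is therefore determined by the law of $X$, and depends only on $u$ and $T=|I|$. We
denote it by $\omega(u,T)$. It is nondecreasing in $T$. By self-similarity and the
argument of Lemma~\ref{lem:ab},
\[
\omega(\lambda u,\lambda T)=\lambda^{H+1/2}\omega(u,T),\qquad
k^{1/2}\omega(u,T)\le\omega(u,kT)\le k^{1/\alpha}\omega(u,T).
\]
Put $\omega=\omega(\delta,1/2)$. These relations imply
\begin{equation}\label{eq:om1}
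\omega(2\delta,1/2)=2^{H+1/2}\omega(\delta,1/4)\le2^H\omega,\qquad
\sup_{\delta\le u\le3\delta}\omega(u,5)\le C\omega .
\end{equation}
Next,
\[
\int_0^1|\Delta_\delta f(t)|^2dt
=\frac1n\int_0^1\sum_{k=0}^{n-1}\big|\Delta_\delta f((k+v)/n)\big|^2dv .
\]
By the concavity of $x\mapsto x^{\alpha/2}$, we get $\omega(\delta,1)\ge n^{-1/2}V_n$.
Hence
\begin{equation}\label{eq:om2}
\omega\ge c\,n^{-1/2}V_n\ge c\,n^{-H}\ge c\,\delta .
\end{equation}
As in the proof of Marchaud's inequality, we use the identity
$2\Delta_\delta=\Delta_{2\delta}-\Delta_\delta^2$. With \eqref{eq:om1}, it gives
$2^q\omega^q\le2^{Hq}\omega^q+w^q$. Because $H<1$,
\begin{equation}\label{eq:om3}
w\ge c\,\omega .
\end{equation}

\smallskip\noindent\emph{Step 2: averaging over shifts and dilations.}
Fix a real $h\in L^2[0,1/2]$. For $\lambda\in[1,2]$, $z\in\bbR$ and a locally square
integrable function $x$, put
\[
T_{\lambda,z}x=\int_0^{1/2}h(t)\,(\Delta_{\lambda\delta}^2x)(z+\lambda t)\,dt .
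\]
Since $X$ is $H$-sssi, $T_{\lambda,z}X\eqd\lambda^H\langle h,Y\rangle$. Comparing scale
parameters gives
$\|\langle h,y\rangle\|_\alpha\le\|T_{\lambda,z}f\|_\alpha$. We average the $\alpha$-th
powers and use Jensen's inequality:
\begin{equation}\label{eq:average}
\|\langle h,y\rangle\|_\alpha^\alpha\le
\int_S\Big(\int_1^2\!\!\int_0^1|T_{\lambda,z}f(s)|^2\,dz\,d\lambda\Big)^{\alpha/2}\mu(ds).
\end{equation}

We estimate the inner integral for a fixed function $x$. For $z\in[0,1]$, the number
$T_{\lambda,z}x$ depends only on the restriction of $x$ to $[0,3]$. Let
$\chi:\bbR\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[0,3]$ and equal to $0$ outside
$[-1,4]$. Put $\psi=\chi x$. By Plancherel's theorem in the variable $z$,
\[
\int_0^1|T_{\lambda,z}x|^2dz\le\int_\bbR|T_{\lambda,z}\psi|^2dz
=\frac1{2\pi}\int_\bbR|e^{i\lambda\delta\zeta}-1|^4\,|\hat h(\lambda\zeta)|^2\,
|\hat\psi(\zeta)|^2\,d\zeta .
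\]
We have $|e^{i\lambda\delta\zeta}-1|^4\le16(1\wedge\delta^4\zeta^4)$, and
\[
\int_1^2|\hat h(\lambda\zeta)|^2d\lambda\le\frac{2\pi|h|^2}{|\zeta|},\qquad
\frac{1\wedge\delta^4\zeta^4}{|\zeta|}\le\delta\,(1\wedge\delta^2\zeta^2)
\le C\int_0^\delta|e^{iv\zeta}-1|^2dv .
\]
A second application of Plancherel's theorem therefore yields
\begin{equation}\label{eq:fourier}
\int_1^2\!\!\int_0^1|T_{\lambda,z}x|^2\,dz\,d\lambda
\le C\delta\,|h|^2\sup_{0<v\le\delta}\|\Delta_v\psi\|_{L^2(\bbR)}^2 .
\end{equation}

For $0<v\le\delta$ and $u\in[\delta,2\delta]$, the triangle inequality in $L^2(\bbR)$
gives $\|\Delta_v\psi\|\le\|\Delta_{u+v}\psi\|+\|\Delta_u\psi\|$. Also,
$\Delta_u\psi=\chi\,\Delta_ux+x(\cdot+u)\,\Delta_u\chi$. Averaging in $u$, we find
\begin{align*}
\sup_{0<v\le\delta}\|\Delta_v\psi\|_{L^2(\bbR)}^\alpha
&\le\frac C\delta\int_\delta^{3\delta}\|\Delta_u\psi\|_{L^2(\bbR)}^\alpha\,du\\
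&\le\frac C\delta\int_\delta^{3\delta}\|\Delta_ux\|_{L^2[-1,4]}^\alpha\,du
+C\delta^\alpha\|x\|_{L^2[-1,5]}^\alpha .
\end{align*}
Take $x=f(s)$ and integrate with respect to $\mu$. By \eqref{eq:om1},
\eqref{eq:envelope} and \eqref{eq:om2}, the result is at most
$C\omega^\alpha+C\delta^\alpha\le C\omega^\alpha$. Together with \eqref{eq:average},
\eqref{eq:fourier} and \eqref{eq:om3}, this gives
\[
\|\langle h,y\rangle\|_\alpha\le C\delta^{1/2}\omega\,|h|\le Cn^{-1/2}w\,|h| .
\]

\smallskip\noindent\emph{Step 3: conclusion.}
Lemma~\ref{lem:hilbert} applies with $r=cn$. By \eqref{eq:om2} and \eqref{eq:om3},
$n^{1/2-1/\alpha}w\ge c\,\eps_n$. Since $|Y|\le4\|X\|_{L^2[0,1]}$, the first assertion of
the theorem follows. For the second, take $n=N(\eps/c)-1$, with $c$ the constant of
the first assertion. Then $\eps<c\,\eps_n$, and $n\asymp N(\eps)$ by the observation
following \eqref{eq:epsreg}. \qed

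\subsection{Proof of Proposition~\ref{prop:chain}}
We first treat a single level.

\begin{lemma}\label{lem:level}
For every $\beta>0$ there is $C$ such that, for all integers $m\ge1$ and all real
$r\in(0,m]$,
\[
\P\Big(\max_{0\le k<m}|Y_k|\le\Big(\frac mr\Big)^\beta r^{-1/\alpha}
\Big(b_m+\Big(\frac rm\Big)^{1/2}a_m\Big)\Big)\ge e^{-Cr}.
\]
\end{lemma}

\begin{proof}
Put $w=r^{-1/\alpha}(b_m+(r/m)^{1/2}a_m)$ and $\lambda=r^{-1/\alpha}a_m$. For a point $x$,
write $y_k=x(k+1)-x(k)$, and let
\[
A=\Big\{\max_{0\le k<m}|y_k|\le w,\ \ \sum_{k=-m}^{2m-1}y_k^2\le\lambda^2\Big\}.
\]
By \eqref{eq:homog} and \eqref{eq:abineq}, $\nu(A^c)\le4c_1r$. By stationarity, the
number
\[
v=\int y_k^2\,\one\Big\{\sum_{|j-k|<m}y_j^2\le\lambda^2\Big\}\,d\nu
\]
does not depend on $k$. For $0\le k<m$, the window $\{j:|j-k|<m\}$ is contained in
$[-m,2m-1]$ and contains $[0,m-1]$. The first inclusion gives
$\int_Ay_k^2\,d\nu\le v$. The second, after summation over $k$ and use of
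\eqref{eq:homog}, gives
\[
mv\le\int\Big(\sum_{k=0}^{m-1}y_k^2\Big)
\one\Big\{\sum_{k=0}^{m-1}y_k^2\le\lambda^2\Big\}\,d\nu
=c_2\lambda^{2-\alpha}a_m^\alpha=c_2r\lambda^2 .
\]
Thus $\int_Ay_k^2\,d\nu\le c_2w^2$ for every $0\le k<m$.

Let $s_k^2=\sum_{x\in\Pi\cap A}y_k^2$ be the conditional variance of
$Y_k^A=X^A(k+1)-X^A(k)$. Since $|y_k|\le w$ on $A$,
\[
\E e^{s_k^2/w^2}=\exp\int_A\big(e^{y_k^2/w^2}-1\big)\,d\nu\le e^{2c_2}.
\]
In particular, $\E s_k^{1/\beta}\le Cw^{1/\beta}$. Moreover,
$-\log\P(z|\xi|\le1)\le Cz^{1/\beta}$ for all $z\ge0$, because the left side decays
faster than any power at $0$ and grows logarithmically at infinity. Let
$u=(m/r)^\beta w$. By Lemma~\ref{lem:corr}(2) and Jensen's inequality,
\[
-\log\P\Big(\max_{0\le k<m}|Y_k^A|\le u\Big)
\le C\sum_{k=0}^{m-1}\E(s_k/u)^{1/\beta}\le Cm(w/u)^{1/\beta}=Cr .
\]
Lemma~\ref{lem:corr}(1) completes the proof.
\end{proof}

We now distribute the cost over the dyadic levels, in the manner customary in small
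deviation theory; compare \cite{Sto96}, \cite{LS05} and \cite{Aur08}. For a power of
two $m$, put
\[
Z_m=\max_{0\le k<m}|X((k+1)/m)-X(k/m)|\eqd m^{-H}\max_{0\le k<m}|Y_k| .
\]
Binary expansion gives $\max_{k\le J}|X(k/J)|\le\sum_{m\le J}Z_m$. Choose $\beta>0$ with
$\beta(1+\beta)+\beta/\alpha\le\gamma$.

For $m\ge n$, Lemma~\ref{lem:level} with $r=n(n/m)^\beta$ gives
\begin{equation}\label{eq:fine}
-\log\P\Big(Z_m\le n^{-1/\alpha}\Big(\frac mn\Big)^\gamma
\Big(B_m+\Big(\frac nm\Big)^{1/2}V_m\Big)\Big)\le Cn\Big(\frac nm\Big)^\beta .
\end{equation}
For $m<n$, the same lemma with $r=m$ gives $\P(Z_m\le2\eps_m)\ge e^{-Cm}$. By
\eqref{eq:epsreg}, the number $\theta=(m/n)\eps_n/\eps_m$ lies between
$(m/n)^{1+H+1/\alpha}$ and $1$. So Lemma~\ref{lem:corr}(3) gives
\begin{equation}\label{eq:coarse}
-\log\P\big(Z_m\le2(m/n)\eps_n\big)\le Cm\big(1+\log(n/m)\big).
\end{equation}
Summed over the powers of two $m\le J$, the right sides of \eqref{eq:fine} and
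\eqref{eq:coarse} give at most $Cn$. The thresholds add up to at most
$\rho_\gamma(n,J)+2\eps_n\le3\rho_\gamma(n,J)$. The proposition now follows from
Lemma~\ref{lem:corr}(2). \qed

\subsection{Proofs of Theorems~\ref{thm:order} and~\ref{thm:exponent}}
When $H\le1/\alpha$, the series $\rho_\gamma(n,\infty)$ may diverge, and the finest
scales need a separate argument. Once the large jumps are removed, the remainder has
tails light enough for a union bound over polynomially many intervals. This principle
was used for partial maxima by \cite{Sam04} and \cite{PRX21}. We implement it by an
iteration of Hoffmann-J{\o}rgensen type.

\begin{lemma}\label{lem:finest}
There is $C$ such that, for all $0<\eps\le1$ and all powers of two
$J\ge C\eps^{-2/H}$,
\[
\P\Big(\max_{0\le k<J}\ \sup_{0\le t\le1/J}|X(k/J+t)-X(k/J)|\le C\eps\Big)
\ge\exp(-C\eps^{-\alpha}).
\]
\end{lemma}

\begin{proof}
It suffices to prove this with time restricted to a finite dyadic grid finer than
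$1/J$, with constants independent of the grid. The restriction of $X$ to the grid has
the law of $L(1)$, where $L$ is a finite-dimensional $\sas$ L\'evy process. Let $L'$ be
obtained from $L$ by deleting the jumps whose maximum norm exceeds $\eps$. By
\eqref{eq:envelope}, these jumps occur at rate at most $C\eps^{-\alpha}$. Thus $L-L'$ is
symmetric, is independent of $L'$, and vanishes on $[0,1]$ with probability at least
$\exp(-C\eps^{-\alpha})$.

Let $p_k(x)=\max_t|x(k/J+t)-x(k/J)|$, where $t$ runs over the grid points of
$[0,1/J]$. By L\'evy's inequality, symmetry, self-similarity and \eqref{eq:envelope},
\begin{align*}
\P\Big(\sup_{u\le1}p_k(L'(u))\ge\eps\Big)
&\le2\,\P\big(p_k(L'(1))\ge\eps\big)\le4\,\P\big(p_k(L(1))\ge\eps\big)\\
&\le C(\eps J^H)^{-\alpha}\le CJ^{-\alpha H/2}.
\end{align*}
Consider the successive times at which $L'$ has moved by at least $\eps$, in the
seminorm $p_k$, since the previous such time. The jumps of $L'$ have $p_k\le2\eps$, so
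each of these moves has size at most $3\eps$. By the strong Markov property,
\[
\P\big(p_k(L'(1))>3j\eps\big)\le\big(CJ^{-\alpha H/2}\big)^j,\qquad j\ge1 .
\]
Fix $j\ge4/(\alpha H)$. If $J$ exceeds a constant, a union bound over $k$ gives
$\max_kp_k(L'(1))\le3j\eps$ with probability at least $1/2$. Intersecting with the
independent event $\{L(1)=L'(1)\}$ proves the lemma.
\end{proof}

We claim that for each $\gamma>0$ there is $C$ such that, for all powers of two $n$,
\begin{equation}\label{eq:master}
\varphi\big(Cn^{-1/\alpha}(P_n+Q_n)\big)\le Cn,
\end{equation}
where, with sums over powers of two,
\[
P_n=\sum_{m\ge n}\Big(\frac nm\Big)^{1/2-\gamma}V_m,\qquad
Q_n=\min\Big\{n^\gamma,\ \sum_{m\ge n}\Big(\frac mn\Big)^\gamma B_m\Big\}.
\]
If the minimum is the second term, this is Proposition~\ref{prop:chain} with
$J=\infty$. Otherwise, apply Lemma~\ref{lem:finest} with $\eps=n^{-1/\alpha}$ and with a
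power of two $J$ satisfying $n\le J\le Cn^\ell$, where $\ell=1\vee(2/(\alpha H))$. Apply
Proposition~\ref{prop:chain} with this $J$ and with $\gamma/\ell$ in place of $\gamma$.
Since $B_m\le2\|F\|_\alpha$,
\[
\rho_{\gamma/\ell}(n,J)\le n^{-1/\alpha}\big(P_n+CJ^{\gamma/\ell}\big)
\le Cn^{-1/\alpha}(P_n+n^\gamma).
\]
Intersecting the two events by Lemma~\ref{lem:corr}(2) gives \eqref{eq:master}.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We show that $P_n+Q_n\le CV_n$ when $\gamma$ is small enough. In case (1), this follows
from $B_m\le V_m\le(n/m)^{H-1/\alpha}V_n$.

In case (2), put $d=\sigma-H$. Then $d<1/2$ by Lemma~\ref{lem:ab}. Potter's bounds give
$V_m\le C(m/n)^{d+\gamma}V_n$ for $m\ge n$, and so $P_n\le CV_n$. If $d>0$, then
$Q_n\le n^\gamma\le CV_n$. If $d<0$, then
$Q_n\le\sum_{m\ge n}(m/n)^\gamma V_m\le CV_n$. If $d=0$, then $B_m=O(m^{-\eta})$ by
assumption, and $Q_n\le Cn^{-\eta}\le CV_n$.

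By \eqref{eq:master}, there is $C_0$ such that $\varphi(C_0\eps_n)\le C_0n$ for all
powers of two $n$. By Lemma~\ref{lem:ab},
$\eps_n\le2^{1/\alpha}(n'/n)^H\eps_{n'}$ whenever $n\ge n'$. Taking $n'=N(\eps)$, we find
a power of two $n\le CN(\eps)$ with $C_0\eps_n\le\eps$. Hence
$\varphi(\eps)\le CN(\eps)$. Theorem~\ref{thm:upper} gives the reverse bound. The claim
for $L^p$ follows because its norm lies between the $L^2$ norm and the supremum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Suppose that $a_n=O(n^s)$, where $d=s-H$ satisfies $d<1/2$ and $d\ne0$. Take
$\gamma<|d|\wedge(1/2-d)$. From $B_m\le V_m\le Cm^d$ we get $P_n+Q_n\le Cn^d$, using the
first term of the minimum if $d>0$ and the second if $d<0$. Now \eqref{eq:master}
gives \eqref{eq:power}.

Since $\sigma\le\sigma_*<H+1/2$, we may let $s$ decrease to $\sigma$. This proves that
the left side of \eqref{eq:exponent} is at most the right side. For the reverse
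inequality, use the bound $\varphi(c\,\eps_n)\ge cn$ of Theorem~\ref{thm:upper} along a
sequence with $\log a_n/\log n\to\sigma$. If the whole sequence converges, then
$N(\eps)=\eps^{-1/(H+1/\alpha-\sigma)+o(1)}$, and $\varphi(\eps)\ge cN(\eps)$ shows that
the upper limit is a limit.
\end{proof}

\appendix
\section{Positivity of the constant when $H\ge1$}\label{app}

We complete the proof of Theorem~\ref{thm:constant}. Suppose that $H\ge1$ and that
the flow is not conservative, so that $a_n\ge b_n\ge cn^{1/\alpha}$.

If $\alpha>1$, then $2^H=\|g_k+g_{k+1}\|_\alpha\le2$. By the strict convexity of
$L^\alpha$, all the $g_k$ coincide. Then $b_n=1$, which is a contradiction. Hence
$\alpha\le1$, and for $h\in\bbR^n$,
\[
\Big\|\sum_{k=0}^{n-1}h_kg_k\Big\|_\alpha\le\Big(\sum_{k=0}^{n-1}|h_k|^\alpha\Big)^{1/\alpha}
\le n^{1/\alpha-1/2}|h|\le Cn^{-1/2}a_n|h| .
\]
Lemma~\ref{lem:hilbert}, applied to $(Y_0,\dots,Y_{n-1})$ with $w=a_n$ and $r=cn$, gives
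a constant $u>0$ such that $\P(\sum_{k<n}Y_k^2\le4u^2n)\le Ce^{-cn}$. This event contains
$\{\sup_{[0,n]}|X|\le u\}$. Therefore $\varphi(un^{-H})\ge cn$ for large $n$, and
$\mathcal K>0$. \qed

\end{document}
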